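\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\conv}{\operatorname{conv}}

\title[Fixation and non-fixation with frozen vertices]{Fixation and non-fixation for $\mathcal{U}$-Ising and $\mathcal{U}$-voter dynamics with frozen vertices in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
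The $\U$-Ising and $\U$-voter dynamics extend the zero-temperature stochastic Ising model and the voter model to arbitrary finite-range update families. Mar\^ech\'e proved that for most two-dimensional families, freezing a random fraction of the vertices at $+$ makes every vertex settle at $+$. Her work leaves open the higher dimensions, the supercritical families with two disjoint rules, and the exact threshold for subcritical families. We prove fixation in every dimension $d\ge2$, down to the exact bootstrap percolation threshold, under a geometric condition on the stable directions. The condition holds for every family that has the stable directions of the Ising model. We also show that fixation can fail although the frozen vertices percolate: for both dynamics there are counterexamples that are supercritical in dimension two and critical in higher dimension. In dimension two the two results are complementary: a set of stable directions guarantees fixation if and only if it meets every closed semicircle.
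\end{abstract}

\maketitle

\section{Introduction}

In the \emph{voter model} and in the \emph{zero-temperature stochastic Ising model}, every vertex of $\Z^d$, or \emph{site}, carries a state $+$ or $-$, which it revises at rate 1. In the first model it copies a random neighbor, and in the second it follows the majority of its neighbors. A site \emph{fixates at $+$} if it stays at $+$ from some time on, and it is a \emph{flipper} if it changes state infinitely often. Deciding which of these happens is hard. For the Ising model with $d\geq2$ and independent initial states, Fontes, Schonmann and Sidoravicius \cite{FSS} proved fixation at $+$ when the density of $+$ is close to 1.

The sites that can be turned to $+$ are described by \emph{bootstrap percolation}, which Bollob\'as, Smith and Uzzell \cite{BSU} formulated in the following generality. An \emph{update family} $\U$ is a finite nonempty collection of finite nonempty subsets of $\Z^d\setminus\{0\}$, called \emph{rules}. Some sites are initially infected, infection is permanent, and $x$ becomes infected once $x+X$ is infected for some $X\in\U$. The Ising model corresponds to $\mathcal N_d^d$, where $\mathcal N_r^d$ denotes the family of all sets of $r$ neighbors of the origin. Morris \cite{Morris} associated two spin dynamics with each update family, and Blanquicett \cite{Blanquicett} obtained the first fixation results for them. We study their versions with frozen vertices.

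\begin{definition}
Let $\rho^+,\rho^-\ge0$ with $\rho^++\rho^-<1$. Independently, each site is \emph{frozen at $+$} with probability $\rho^+$, \emph{frozen at $-$} with probability $\rho^-$, and unfrozen otherwise. Frozen sites keep their state. The initial states of the other sites have a law $\mu$, which may depend on the frozen sites. At rate 1, an unfrozen site $x$ does the following.
\begin{itemize}
\item \emph{$\U$-Ising dynamics:} it flips if, for some $X\in\U$, all sites of $x+X$ disagree with it.
\item \emph{$\U$-voter dynamics:} it draws $X\in\U$ uniformly, and flips if all sites of $x+X$ disagree with it.
\end{itemize}
\end{definition}

For the classical Ising model, Damron, Eckner, Kogan, Newman and Sidoravicius \cite{DEKNS} showed that all sites fixate at $+$ when $\rho^+>0$ and $\rho^-=0$. Mar\^ech\'e \cite{Mareche} treated general families in dimensions one and two, and hers are the strongest results we know of. In dimension two she proved fixation for critical families, for supercritical families without disjoint rules, and for subcritical families when $\rho^+$ exceeds a quantity $\tilde q_c$ that is only conjectured to be the percolation threshold (these notions are recalled in Section \ref{sec_results}). Under the same assumptions and for small $\rho^-$, she showed that the sites not yet fixated at a large deterministic time form finite components, and she determined which families have flippers. She raised the question of the other supercritical families, and gave an example showing why her method stops at dimension two.

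When $\rho^-=0$, fixation for every $\mu$ requires that bootstrap percolation started from the frozen sites infect all of $\Z^d$. The best statement one could hope for is that this is always sufficient. We prove it, in every dimension, for a class of families that we call \emph{pinnable} and for families without disjoint rules (Theorem \ref{thm_fixation}). This covers all the two-dimensional cases of \cite{Mareche} with the optimal threshold, some supercritical families with disjoint rules, and the three-dimensional example just mentioned. The other two results of \cite{Mareche} extend to these families as well (Theorems \ref{thm_components} and \ref{thm_flippers}). We then disprove the general statement, for both dynamics and in every dimension $d\ge2$ (Theorem \ref{thm_failure}). In the plane, this determines exactly which sets of stable directions guarantee fixation (Corollary \ref{cor_plane}).

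Our fixation proofs follow the scheme of \cite{DEKNS,Mareche}, in which a region with frozen corners is filled with $+$ by chance and then stays so. The new point is the shape of the region, a polytope thickened by a zonotope. The thickening plays a role close to that of the quasi-stable directions of \cite{BSU}. The counterexample for the $\U$-Ising dynamics uses the coexistence mechanism of the threshold voter model \cite{CoxDurrett,Liggett}. The one for the $\U$-voter dynamics is built on an eroder in the sense of Toom \cite{Toom} (see also \cite{SST}), but Toom's stability theorem does not apply, because a frozen site is a defect that lasts forever. We use instead a multi-scale analysis in the tradition of \cite{BramsonGray,BBPS,BBMSsub}, with time scales stretched-exponential in the space scales as in Klein's work on contact processes in random environments \cite{Klein}. Growth around permanent obstacles is also the subject of polluted bootstrap percolation, see \cite{GravnerHolroyd}.

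Section \ref{sec_results} states the results and outlines the proofs. Section \ref{sec_droplets} constructs the thickened polytopes, which are used in Section \ref{sec_fixation} for fixation and in Section \ref{sec_flippers} for flippers. Section \ref{sec_game} studies a game on which both counterexamples rest. They are built in Sections \ref{sec_ising} and \ref{sec_voter}.

\section{Notation and results}\label{sec_results}

Dimension one is treated in \cite{Mareche}, so we assume $d\ge2$ throughout.

\subsection{Fixation}

A direction $u\in S^{d-1}$ is \emph{unstable} for $\U$ if some rule is contained in $\{y:\langle y,u\rangle<0\}$, and \emph{stable} otherwise. The unstable directions form an open set. The family is \emph{supercritical} if some open hemisphere is unstable, \emph{subcritical} if every hemisphere contains a nonempty open set of stable directions, and \emph{critical} otherwise. Call $q$ \emph{percolating} if, when sites are initially infected independently with probability $q$, almost surely all sites become infected. Let $q_c(\U)$ be the infimum of the percolating values. Then $q_c(\U)=0$ if and only if $\U$ is not subcritical, by \cite{BSU,BBPS} for $d=2$ and by \cite{BBMSupper,BBMSsub} in general (see \cite[Corollary 1.6]{BBMSsub}).

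\begin{definition}
The family $\U$ is \emph{pinnable} if there is a finite set $V\subset\Z^d$ with at least two elements such that, for every unstable direction $u$, the minimum of $\langle\cdot,u\rangle$ over $V$ is attained at a single point.
\end{definition}

This property depends only on the stable directions. In dimension two it means that every closed semicircle contains a stable direction (Lemma \ref{lem_plane}). So all critical and subcritical planar families are pinnable, and so are some supercritical families with disjoint rules, such as $\{\{(1,0)\},\{(-1,0),(0,1)\}\}$. In any dimension, the unstable directions of $\mathcal N_d^d$ are those with no zero coordinate. Every family with the same stable directions is therefore pinnable, with $V=\{0,e_1\}$.

\begin{theorem}\label{thm_fixation}
Assume that $\U$ is pinnable or has no two disjoint rules. Let $0<\rho^+<1$ and $\rho^-=0$. In each of the two dynamics, the following are equivalent:
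\begin{itemize}
\item for every $\mu$, almost surely all sites fixate at $+$;
\item $\rho^+$ is percolating.
\end{itemize}
In particular fixation holds for all $\rho^+>q_c(\U)$, and for all $\rho^+>0$ if $\U$ is not subcritical.
\end{theorem}

The next two results need infection to occur locally. Let $\Lambda_n=\{-n,\dots,n\}^d$. Bootstrap percolation \emph{restricted} to a set is the process in which no site outside that set is ever infected. Let $\hat q_c(\U)$ be the infimum of those $q$ for which the process restricted to $\Lambda_{2n}$ infects $\Lambda_n$ with probability tending to 1.

\begin{theorem}\label{thm_components}
Assume that $\U$ is pinnable or has no two disjoint rules, and let $\hat q_c(\U)<\rho^+<1$. There are $\rho_0^->0$ and $T<\infty$, depending only on $\U$ and $\rho^+$, with the following property. In both dynamics, for $0\le\rho^-\le\rho_0^-$ and any $\mu$, almost surely the sites that have not fixated at $+$ by time $T$ form finite connected components.
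\end{theorem}

\begin{theorem}\label{thm_flippers}
Under the assumptions of Theorem \ref{thm_components}, let $0<\rho^-\le\rho_0^-$. In both dynamics and for any $\mu$, almost surely there are infinitely many flippers if $\U$ has two disjoint rules, and none otherwise.
\end{theorem}

\begin{remark}
These theorems contain the planar results of \cite{Mareche}. There, following Hartarsky \cite{Hartarsky}, $\tilde q_c=\inf\{q:\sum_n n\theta_n(q)<\infty\}$, where $\theta_n(q)$ is the probability that the initial infections in $\Lambda_n$ never infect the origin. If $\U$ is not supercritical, infection started in $\Lambda_n$ stays in $\Lambda_{Cn}$ for a constant $C$, so a union bound gives $\hat q_c\le\tilde q_c$. Moreover $\tilde q_c=0$ for critical families \cite[Theorem 3.1]{Hartarsky}, and the estimate of \cite[Section 4]{Mareche} gives $\hat q_c=0$ for supercritical ones.

In any dimension, Schonmann \cite{Schonmann} proved that for $\mathcal N_d^d$ and any $q>0$, the process restricted to $\Lambda_n$ infects $\Lambda_n$ with probability tending to 1. Hence $\hat q_c(\U)=0$ when $\U\supset\mathcal N_d^d$. All three theorems thus hold for every $\rho^+>0$ for the family $\mathcal N_3^3\cup\{\{(1,-1,0),(-1,1,0)\}\}$, which is the obstruction to higher dimensions given in \cite{Mareche}.
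\end{remark}

\subsection{Non-fixation}

Write $\sigma_t(x)$ for the state of $x$ at time $t$.

\begin{theorem}\label{thm_failure}
Let $\U_0$ be an update family such that some connected component of its set of unstable directions is contained in no open hemisphere. Let $\rho^-=0$, and let all unfrozen sites start at $-$.
\begin{enumerate}
\item[(i)] For every $\rho_0<1$, there is a family $\U\supset\U_0$ with the same stable directions such that the $\U$-Ising dynamics satisfies $\inf_{t\in\mathbb N}\PP(\sigma_t(0)=-)>0$ for all $\rho^+\le\rho_0$.
\item[(ii)] There are $\rho_0>0$ and a family $\U\supset\U_0$ with the same stable directions such that the $\U$-voter dynamics satisfies $\inf_{t\in\mathbb N}\PP(\sigma_t(0)=-)\ge1/2$ for all $\rho^+\le\rho_0$.
\end{enumerate}
In both cases, almost surely infinitely many sites do not fixate at $+$. If $\rho^+$ is percolating for $\U$, these sites are flippers.
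\end{theorem}

If $\U_0$ is not subcritical, every $\rho^+>0$ is percolating, so we obtain flippers with no site frozen at $-$. For instance, the unstable directions of $\mathcal N_r^d$ with $r<d$ form a connected dense set, and this family is critical for $2\le r<d$. So in dimension $d\geq3$ fixation fails for some critical families. In the plane, we get a complete classification.

\begin{corollary}\label{cor_plane}
Let $\mathcal S$ be the set of stable directions of a two-dimensional update family. For each of the two dynamics, the following are equivalent:
\begin{itemize}
\item $\mathcal S$ meets every closed semicircle;
\item for every family with stable set $\mathcal S$, every percolating $\rho^+\in(0,1)$ and every $\mu$, if $\rho^-=0$ then almost surely all sites fixate at $+$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\mathcal S$ meets every closed semicircle, apply Lemma \ref{lem_plane} and Theorem \ref{thm_fixation}. Otherwise Theorem \ref{thm_failure} applies. The families it provides are supercritical, so every $\rho^+>0$ is percolating for them.
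\end{proof}

\begin{remark}
Two questions remain open. For $d\ge3$, we do not classify the stable sets that satisfy neither the pinnability condition nor the hypothesis of Theorem \ref{thm_failure}. We also do not know whether $\hat q_c$ can be replaced by $q_c$ in Theorems \ref{thm_components} and \ref{thm_flippers}.
\end{remark}

\subsection{Outline of the proofs}

For fixation, it suffices that each site lie in a finite set which can never lose a $+$ once it is entirely at $+$. Any finite set of infectable sites is filled with $+$ sooner or later, so no quantitative information on bootstrap percolation is needed. This is why we reach the exact threshold. For a pinnable family the finite set is a dilate of $\conv(V)$, thickened by the segments $[0,y]$ for all vectors $y$ occurring in the rules. Only bounded neighborhoods of its vertices need to be frozen.

For non-fixation, we trace a $+$ backwards in time. This gives a game in which a token is moved by two players, Minus and Plus, and a site is at $-$ if Minus can keep the token away from the frozen sites until time 0. When Minus can push the token in each direction of a connected set that lies in no hemisphere, he can steer it around obstacles at every scale. A block construction gives him this power in the $\U$-Ising dynamics.

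In the $\U$-voter dynamics we give him less. Adding many variants of $d+1$ rules lets him push in $d+1$ directions most of the time, but then the token can get stuck behind a frozen cluster. It is released when the rules of $\U_0$, which are now rare, happen to be drawn in the right order near the cluster. The wait is very long. The main work is to show that the token loses almost no ground in the meantime.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and for cardinality, $B(x,R)$ for the closed ball, and $B(A,R)$ for the closed $R$-neighborhood of a set $A$. The set of sites frozen at $+$ is $F$.

Both dynamics are built from Poisson \emph{marks}. For the $\U$-voter dynamics, each site $x$ receives marks $(x,t,X)$ at rate $1/|\U|$ for each $X\in\U$, and such a mark means that $x$ draws $X$ at time $t$. For the $\U$-Ising dynamics, each site receives $+$ marks and $-$ marks, both at rate 1. At a $\pm$ mark, $x$ is set to $\pm$ if some $x+X$ is entirely at $\pm$. This gives the correct flip rates. Marks are defined at all sites and all real times, and those at frozen sites or at negative times have no effect.

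\section{Pinnable update families: good droplets}\label{sec_droplets}

We begin with the meaning of pinnability in the plane.

\begin{lemma}\label{lem_plane}
A two-dimensional family is pinnable if and only if every closed semicircle contains a stable direction.
\end{lemma}

\begin{proof}
Suppose the family is pinnable and a closed semicircle is unstable. The minimizer $v\in V$ is locally constant on the semicircle, hence constant. For $v'\in V\setminus\{v\}$, the form $\langle v'-v,\cdot\rangle$ is then positive at two opposite directions, which is impossible.

Conversely, let $S_0$ consist of the boundary points of the stable set and of those directions $\pm e_1,\pm e_2$ that are stable. This is a finite set of rational stable directions. It meets every closed semicircle, because a closed semicircle that meets the stable set but not its boundary is entirely stable. If $S_0$ lies in a closed semicircle, it must therefore contain both endpoints, and we take $V=\{0,w\}$ with $w\in\Z^2\setminus\{0\}$ orthogonal to them. Otherwise there is a polygon with integer vertices whose inner normals all belong to $S_0$, and we take its vertices.
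\end{proof}

Now let $\U$ be pinnable, in any dimension. We may assume that $V$ is the vertex set of $P=\conv(V)$. After doubling $V$ and translating the midpoint of two vertices to the origin, we may also assume that $0\in P\setminus V$. Let $Y$ be the union of the rules. For a positive integer $a$, define the zonotope $Q$, the \emph{droplet} $D(a)$ and its \emph{corners} $C(a)$ by
\[
Q=\sum_{y\in Y}[0,y],\qquad D(a)=(aP+Q)\cap\Z^d,\qquad C(a)=(aV+Q)\cap\Z^d .
\]
Note that $0\in D(a)$. The droplet $x+D(a)$ is \emph{good} if $x+C(a)\subset F$.

\begin{proposition}\label{prop_droplet}
For every $x\in D(a)\setminus C(a)$ and every $X\in\U$, the set $x+X$ meets $D(a)$.
\end{proposition}

\begin{proof}
Among the representations $x=p+\sum_{y\in Y}t_yy$ with $p\in aP$ and $t_y\in[0,1]$, choose one that minimizes $\sum_yt_y$. If $t_y=0$ for some $y\in X$, then $x+y\in D(a)$ and we are done. So suppose that $t_y>0$ for all $y\in X$.

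Let $H$ be the closed convex cone generated by $aP-p$. If a convex combination $w=\sum_{y\in X}\alpha_yy$ belonged to $H$, then for small $\varepsilon>0$ we could replace $p$ by $p+\varepsilon w$ and $t_y$ by $t_y-\varepsilon\alpha_y$, against minimality. Thus $\conv(X)$ and $H$ are disjoint. By separation, there is a direction $u$ such that $\langle\cdot,u\rangle$ is negative on $X$ and nonnegative on $H$. Then $u$ is unstable and $p$ minimizes $\langle\cdot,u\rangle$ over $aP$. Pinnability gives $p\in aV$, so $x\in C(a)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_good}
If $\rho^+>0$, there is $c>0$ such that for large $n$, with probability at least $1-e^{-cn}$, some $D(a)\subset\Lambda_n$ is good.
\end{lemma}

\begin{proof}
The sets $C(a)$ have bounded size. Since $0\notin V$, each of them meets a bounded number of the others. So there are linearly many values of $a$ for which $D(a)\subset\Lambda_n$ and the $C(a)$ are pairwise disjoint. These droplets are good independently, each with probability bounded below.
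\end{proof}

\section{Fixation at $+$: proof of Theorems \ref{thm_fixation} and \ref{thm_components}}\label{sec_fixation}

Call a finite set $S$ a \emph{shield} if it contains no site frozen at $-$, and $x+X$ meets $S$ for all $x\in S\setminus F$ and $X\in\U$. A shield that is entirely at $+$ stays so forever, because no site of it can be the first to flip. By Proposition \ref{prop_droplet}, a good droplet with no site frozen at $-$ is a shield.

For a finite set $\Lambda$ with no site frozen at $-$, let $I(\Lambda)$ be the set infected by bootstrap percolation restricted to $\Lambda$ and started from $F\cap\Lambda$. If $\U$ has no two disjoint rules, then $I(\Lambda)$ is a shield, as observed in \cite{Mareche}: each $x\in I(\Lambda)\setminus F$ has a rule $X'$ with $x+X'\subset I(\Lambda)$, and every rule meets $X'$.

List the sites of $I(\Lambda)\setminus F$ in their order of infection. Let $G_j(\Lambda)$ be the event that the marks in $\Lambda\times(j-1,j]$ consist of one mark at each of these sites, in this order, carrying the rule that infects the site (or the sign $+$, for the $\U$-Ising dynamics). On this event $I(\Lambda)$ is entirely at $+$ at time $j$. Given the frozen sites, the events $G_j(\Lambda)$, $j\geq1$, are independent, and their probabilities are at least some $\varepsilon(\U,|\Lambda|)>0$.

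\begin{proof}[Proof of Theorem \ref{thm_fixation}]
Suppose $\rho^+$ is percolating, and fix a site $x$. Almost surely $x$ lies in a shield $S$. For pinnable families this follows from Lemma \ref{lem_good}, and for the others we take $S=I(\Lambda_n)$ with $n$ large. Almost surely $S\subset I(\Lambda_m)$ for some $m$ depending only on $F$, and some $G_j(\Lambda_m)$ occurs. From time $j$ on, $S$ is at $+$.

Conversely, if all unfrozen sites start at $-$, a site can only reach $+$ if bootstrap percolation started from $F$ infects it. So fixation at $+$ of all sites forces $\rho^+$ to be percolating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_components}]
We show that most blocks fixate by time $T$ for a local reason. Let $n$ exceed the norm of every vector in the rules. For $z\in\Z^d$, call the block $2nz+\Lambda_n$ \emph{sealed} if, with $\Lambda=2nz+\Lambda_{4n}$, the following hold:
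\begin{itemize}
\item no site of $\Lambda$ is frozen at $-$, and $I(\Lambda)\supset2nz+\Lambda_{2n}$;
\item when $\U$ is pinnable, every site $x$ of the block has a good droplet $x+D(a)\subset x+\Lambda_n$;
\item $G_j(\Lambda)$ occurs for some $j\le T$.
\end{itemize}
Every site of a sealed block belongs to a shield contained in $I(\Lambda)$, so it stays at $+$ from time $T$ on. Let $\eta>0$. Using $\rho^+>\hat q_c$ and Lemma \ref{lem_good}, we choose $n$ large, then $\rho_0^-$ small, then $T$ large, so that each block is sealed with probability at least $1-\eta$.

Say that the blocks $z$ and $z'$ are adjacent if $\|z-z'\|_\infty=1$. Blocks at mutual sup-distance at least 5 are sealed independently, and any $m$ blocks include at least $m/9^d$ such blocks. The probability that a self-avoiding path of $m$ unsealed blocks starts at a given block is therefore at most $3^{dm}\eta^{m/9^d}$, which tends to 0 if $\eta$ is small. Almost surely, all components of unsealed blocks are finite, and the theorem follows.
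\end{proof}

\section{Flippers: proof of Theorem \ref{thm_flippers}}\label{sec_flippers}

Once the unsealed components are known to be finite, the argument of \cite[Section 6]{Mareche} applies. We recall it.

If $X$ and $X'$ are disjoint rules, almost surely there are infinitely many unfrozen sites $x$ with $x+X$ frozen at $+$ and $x+X'$ frozen at $-$. Each of them is a flipper.

Suppose now that any two rules meet. Consider the dynamics in a finite set $\Lambda$ with all outside sites held at $+$. This is a finite Markov chain. From any configuration, perform flips to $-$ until none is possible, reaching a configuration $\omega$. Then perform flips to $+$ until none is possible, reaching $\omega'$. We claim that $\omega'$ is absorbing. Otherwise some unfrozen $x\in\Lambda$ is at $+$ in $\omega'$ while some $x+X$ is at $-$. Then $x+X$ is at $-$ in $\omega$, hence so is $x$. So $x$ flipped during the second stage, and some $x+X'$ is at $+$ in $\omega'$. This contradicts $X\cap X'\neq\emptyset$. The chain is therefore absorbed almost surely, and this holds simultaneously for all finite $\Lambda$ and all configurations at time $T$.

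Finally, let $\Lambda$ be the union of a component of unsealed blocks. It is finite, and the outside sites within range of it lie in sealed blocks. After time $T$ the dynamics in $\Lambda$ is thus the chain above, so $\Lambda$ contains no flipper. \qed

\section{Avoiding obstacles: a two-player game}\label{sec_game}

From now on $\U_0$ satisfies the hypothesis of Theorem \ref{thm_failure}. For a direction $u$ and $c>0$, let $\Gamma(u,c)=\{y:\langle y,u\rangle\ge c|y|\}$. This is a convex cone.

\begin{lemma}\label{lem_directions}
There are a compact connected set $K\subset S^{d-1}$ and $c>0$ such that, for each $u\in K$, some rule of $\U_0$ lies in $\Gamma(u,c)$. Moreover, $K$ contains the directions $u_i=v_i/|v_i|$ of vectors $v_0,\dots,v_d$ with sum zero, any $d$ of which are linearly independent.
\end{lemma}

\begin{proof}
Let $-W$ be a component of the unstable set contained in no open hemisphere. Since $W$ is open, it lies in no closed hemisphere either, so $0\in\conv(W)$. By Carath\'eodory's theorem, $0$ is a sum of at most $d+1$ vectors of the open cone over $W$. Splitting one of them into equal parts gives exactly $d+1$ vectors. Perturb $v_1,\dots,v_d$ to make them independent, and adjust $v_0$ to keep the sum zero. Let $K$ be a finite union of paths in $W$ joining the $u_i$. Compactness gives $c$.
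\end{proof}

Fix $\gamma\in(0,1]$ such that $\max_i\langle y,u_i\rangle\ge\gamma|y|$ for all $y$. Let $\mathcal V$ be an update family and $c_0\in(0,1]$ be such that
\begin{equation}\label{eq_cone}
\text{for each $u\in K$, some rule of $\mathcal V$ lies in $\Gamma(u,c_0)$.}
\end{equation}
The \emph{discrete game} for $\mathcal V$ is played with a token on $\Z^d\times\Z$. When the token is at $(x,t)$, Minus names a rule $X\in\mathcal V$, and Plus moves the token to $(x+y,t-1)$ for some $y\in X$ of his choice.

The following terms apply to this game and to the one in Section \ref{sec_voter}. A \emph{$(c,R)$-step in direction $u$} is a stretch of play during which the token stays within distance $R$ of its starting site, and whose net displacement is a nonzero vector of $\Gamma(u,c)$. Its \emph{length} is the norm of this displacement, which is at least 1. For a sequence of steps started at $x$, we measure progress by
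\[
\varphi(y)=\langle y-x,u\rangle-c|y-x| .
\]
This function is 2-Lipschitz and does not decrease along steps in direction $u$. To \emph{stop at radius $\varrho$} is to stop after the first step that ends at distance at least $\varrho$ from $x$. Both ends of that step lie in the \emph{shell} $\{y:\big||y-x|-\varrho\big|\le R\}$. If $\varphi\ge-a$ at the end, the total displacement lies in $\Gamma(u,c-a/\varrho)$.

Let $R_0$ be a large integer, and set
\[
\kappa=20(d+1),\qquad M=2\kappa,\qquad R_{k+1}=R_k^\kappa,\qquad c_{k+1}=c_k-R_{k+1}^{-1/4}.
\]
Then $c_k\ge c_0/2$ for all $k$, and every parameter $c$ below lies in $[c_0/2,1]$. The letter $C$ denotes constants that do not depend on $k$ or $R_0$. Inequalities between scales are asserted for $R_0$ large enough.

\begin{lemma}\label{lem_zones}
Fix $b\ge1$, and let $O$ be covered by $M$ balls of radius $\lambda$. There are $\ell\in[\lambda,C_b\lambda]$ and at most $M$ \emph{centres}, chosen among those of the balls and more than $20b\ell/c_0$ apart, such that $O$ is covered by the balls of radius $\ell$ around the centres. Call $B(o,b\ell)$ the \emph{zone} of the centre $o$. Suppose that the token moves by steps in direction $u$, except for moves that begin and end in the same zone. If it visits the zone of $o$ and later that of $o'\ne o$, then $\langle y-o,u\rangle>b\ell$ on the whole zone of $o'$.
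\end{lemma}

\begin{proof}
Start with $\ell=\lambda$. As long as two centres are too close, delete one and multiply $\ell$ by $1+20b/c_0$. This happens fewer than $M$ times. If the token passes from the zone of $o$ to that of $o'$ by steps in direction $u$, then
\[
\langle o'-o,u\rangle\ge c(|o'-o|-2b\ell)-2b\ell\ge6b\ell .
\]
Summing over the successive zones visited gives the last assertion.
\end{proof}

The next lemma is where the connectedness of $K$ is used.

\begin{lemma}\label{lem_detour}
Let $O$ be covered by $M$ balls of radius $\lambda\ge R$ centred in $O$. Suppose that whenever the token is outside $O$, Minus can force a $(c,R)$-step in any direction of $K$. If the token starts at distance more than $C\lambda$ from $O$, then for any $u\in K$ he can force a sequence of steps, all starting outside $O$, in which the steps not in direction $u$ have total length at most $C\lambda$. In particular $\varphi\ge-C\lambda$ along the sequence.
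\end{lemma}

\begin{proof}
The idea is to push the token away from an obstacle, and then to turn the direction of the push gradually towards $u$. Apply Lemma \ref{lem_zones} with a constant $b$ to be chosen, and let $\beta=1+2/\gamma$. Minus makes steps in direction $u$ until the token comes within distance $\beta\ell$ of a centre $o$. Its position $y$ is then at distance at least $2\ell/\gamma$ from $o$, so $\langle y-o,w_0\rangle\ge2\ell$ for some $w_0\in\{u_0,\dots,u_d\}$. As $K$ is compact and connected, there are $w_1,\dots,w_m=u$ in $K$ with $1\le m\le C$ and $|w_{j+1}-w_j|\le c/2$.

For $j=0,\dots,m-1$ in turn, starting from the current position $y_j$, Minus makes steps in direction $w_j$ until their total displacement $z$ satisfies $|z|>(2/c)(|y_j-o|+\beta\ell)$. Then
\[
\langle y_{j+1}-o,w_{j+1}\rangle\ge(c/2)|z|-|y_j-o|>\beta\ell .
\]
By induction $\langle y-o,w_j\rangle>\ell$ throughout phase $j$, so no step starts in $B(o,\ell)$. The steps of this detour have total length at most $C'\ell$, where $C'$ does not depend on $b$, and we take $b=C'+\beta$. The detour then stays in the zone of $o$, and it ends with $\langle y-o,u\rangle>\beta\ell$. Minus resumes steps in direction $u$. By Lemma \ref{lem_zones} this inequality holds from then on, so each centre causes at most one detour.
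\end{proof}

We now iterate over scales. Let $Z\subset\Z^d\times\Z$ be a set of forbidden points. Let $Z_0$ be the set of $(x,t)$ such that $Z$ meets $B(x,R_0)\times\{t-1,t\}$. Let $Z_{k+1}$ be the set of $(x,t)$ such that $B(x,2R_{k+1})\times[t-2R_{k+1}^2,t]$ contains $M+1$ points of $Z_k$ whose sites are more than $8R_k$ apart. Set $\mathcal H_0=\emptyset$ and
\[
\mathcal H_{k+1}=\mathcal H_k\cup\{(x,t):Z_k\text{ meets }B(x,R_k^2)\times[t-R_{k+1}^2,t]\}.
\]

\begin{proposition}\label{prop_steering}
\textup{(a)} From any $(x,t)\notin Z_k\cup\mathcal H_k$ and for any $u\in K$, Minus can force in the discrete game a $(c_k,R_k)$-step in direction $u$ that avoids $Z$, lasts at most $R_k^2$ and ends outside $\mathcal H_k$. For $k\ge1$ its length is at least $R_k/2$.

\textup{(b)} There is $\varepsilon=\varepsilon(R_0)>0$ with the following property. Suppose that $Z$ is random, that its columns $Z\cap(\{x\}\times\Z)$ are independent, and that each point belongs to $Z$ with probability at most $\varepsilon$. Then each point belongs to $Z_k$ with probability at most $R_{k+1}^{-2d-6}$, and to $\bigcup_k\mathcal H_k$ with probability at most $1/2$.
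\end{proposition}

\begin{proof}
(a) For $k=0$, one move suffices by \eqref{eq_cone}. Assume the statement for $k$, write $R=R_k$ and $L=R_{k+1}$, and let $(x,t)\notin Z_{k+1}\cup\mathcal H_{k+1}$. Let $O$ and $O'$ be the spatial projections of the points of $Z_k$ in $B(x,2L)\times[t-L^2,t]$ and in $B(x,2L)\times[t-2L^2,t]$. Each is covered by $M$ balls of radius $8R$ centred at its own points, and $x$ is at distance more than $R^2$ from $O$.

Choose $\varrho\in[L/2,3L/4]$ whose shell is at distance more than $R^2$ from $O'$. Minus applies Lemma \ref{lem_detour} to $O$, using steps of level $k$, and stops at radius $\varrho$. Each step in direction $u$ increases $\langle\cdot,u\rangle$ by at least $c_0/2$, so he needs at most $CL$ steps. They last at most $CLR^2\le L^2$ in total, so each of them does start outside $Z_k$. The displacement lies in $\Gamma(u,c_k-CR/L)\subset\Gamma(u,c_{k+1})$. The endpoint is outside $\mathcal H_k$ by induction, hence outside $\mathcal H_{k+1}$ by the choice of $\varrho$.

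(b) The first bound holds for $k=0$ if $\varepsilon$ is small. The event $(x,t)\in Z_k$ depends only on the columns within distance $4R_k$ of $x$. By independence and induction,
\[
\PP((x,t)\in Z_{k+1})\le\big(R_{k+1}^{d+3}R_{k+1}^{-2d-6}\big)^{M+1}\le R_{k+2}^{-2d-6}.
\]
Finally $\PP((x,t)\in\bigcup_k\mathcal H_k)\le\sum_kR_{k+1}^{-d-3}\le1/2$.
\end{proof}

\section{The $\U$-Ising dynamics: proof of Theorem \ref{thm_failure}(i)}\label{sec_ising}

We add enough rules for a single $-$ in each of a few blocks to produce new $-$ sites in another block. For $X\in\U_0$ and an integer $m\geq3$, let
\[
\hat X=\{my+e:y\in X,\ e\in\{-1,1\}^d\}.
\]
By Lemma \ref{lem_directions}, we can fix $m$ so large that $\mathcal V=\{\hat X:X\in\U_0\}$ satisfies \eqref{eq_cone} for some $c_0$. Let $\varepsilon$ be given by Proposition \ref{prop_steering}. For a large integer $h$, let $\U$ consist of $\U_0$ and of all the sets
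\[
\{hz+\xi_z:z\in\hat X\},\qquad\text{where }X\in\U_0\text{ and }\xi_z\in\{-h+1,\dots,h-1\}^d .
\]
No direction $u$ becomes unstable. Indeed, suppose that $\langle\cdot,u\rangle<0$ on such a set. Given $y\in X$, choose $e$ with $e_iu_i\ge0$ for every coordinate $i$. Then $\langle he+\xi_{my+e},u\rangle\ge0$, so $\langle y,u\rangle<0$. Hence $u$ was already unstable for $\U_0$.

Let $J_z=hz+\{0,\dots,h-1\}^d$. Declare $(z,t)\notin Z$ if some unfrozen site of $J_z$ has a $-$ mark in $(t-1,t)$ and no $+$ mark in $(t-1,t+1]$. The columns of $Z$ are independent, and for $\rho^+\le\rho_0$ and $h$ large,
\[
\PP((z,t)\in Z)\le\big(1-(1-\rho_0)e^{-2}(1-e^{-1})\big)^{h^d}\le\varepsilon .
\]

For $t\ge0$, call $(z,t)$ \emph{alive} if some site of $J_z$ is at $-$ throughout $[t,t+1]$. A point $(z,0)\notin Z$ is alive. A point $(z,t)\notin Z$ with $t\ge1$ is alive as soon as, for some $X\in\U_0$, all points of $(z+\hat X)\times\{t-1\}$ are alive. This is because one site from each of these blocks, seen from any site of $J_z$, forms a rule of $\U$. So if the token starts at a point that is not alive, Plus can keep it on such points until it hits $Z$, which happens by time 0.

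With probability at least $1/2$, the point $(0,t)$ lies in no $\mathcal H_k$, hence in no $Z_k$. For large $k$, the step given by Proposition \ref{prop_steering} takes more than $t$ moves and avoids $Z$. So $(0,t)$ is alive with probability at least $1/2$, and translation invariance gives $\PP(\sigma_t(0)=-)\ge1/(2h^d)$.

The last assertions of Theorem \ref{thm_failure} follow from this kind of bound in the same way for both dynamics. With positive probability the origin is at $-$ at infinitely many integer times. The process is a translation-covariant function of independent identically distributed data, so by ergodicity this is almost surely true of infinitely many sites. If $\rho^+$ is percolating, the events $G_j$ of Section \ref{sec_fixation} show that every site is also at $+$ at arbitrarily large times. \qed

\section{The $\U$-voter dynamics: proof of Theorem \ref{thm_failure}(ii)}\label{sec_voter}

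\subsection{The update family and its game}

For each $i\in\{0,\dots,d\}$, let $X_i\in\U_0$ be a rule on which $\langle\cdot,u_i\rangle>0$. For $j\ne i$ we have $u_j\neq-u_i$, so we can pick $y_{ij}\in\Z^d$ having positive scalar product with both $u_i$ and $u_j$. Let $X_i^*=X_i\cup\{y_{ij}:j\ne i\}$. Choose $c_0$ such that $\mathcal V=\U_0$ satisfies \eqref{eq_cone}, $X_i^*\subset\Gamma(u_i,c_0)$ and $y_{ij}\in\Gamma(u_j,c_0)$.

Let $n$ be a large integer and $R_0=n^4$. Fix an element of $X_i$, and let $Y_i$ consist of its $n$ smallest positive integer multiples outside $X_i^*$. The rules \emph{of type $i$} are the $2^n$ sets $X_i^*\cup Y$ with $Y\subset Y_i$. Let $\U$ consist of $\U_0$ and the rules of all types. Each new rule contains a rule of $\U_0$, so the stable directions are unchanged. Every rule has at most $Cn$ elements, of norm at most $Cn$. At each site, marks of type $i$ arrive at rate at least $1/(d+2)$, and marks of no type at rate at most $C2^{-n}$.

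In the \emph{continuous game}, the token travels backwards in time, and both players know $F$ and the configuration $\Pi$ of marks. When the token meets a mark $(x,s,X)$ at its site $x$, Minus names either the set $x+X$ or a pair $\{x,x+y\}$ with $y\in X$. Plus then puts the token on a site of the named set. If $x\notin F$ and $\sigma_s(x)=+$, each of these sets contains a site that is at $+$ just before time $s$. So Plus can keep the token on $+$ sites until it hits $F$, and therefore
\begin{equation}\label{eq_game}
\text{if Minus can keep the token started at $(x,t)$ out of $F$ until time 0, then $\sigma_t(x)=-$.}
\end{equation}
The expected number of possible trajectories making $j$ jumps within a time $t$ is at most $(Cnt)^j/j!$. In particular, almost surely only finitely many sites can be reached in finite time.

We also use the discrete game for $\U_0$, with $Z=F\times\Z$. Then $Z_k=F_k\times\Z$ and $\mathcal H_k=\Phi_k\times\Z$, where $F_0=B(F,R_0)$ and $\Phi_k=\bigcup_{j<k}B(F_j,R_j^2)$. If $x\notin F_{k+1}$, every subset of $F_k\cap B(x,2R_{k+1})$ is covered by $M$ balls of radius $8R_k$ centred at its own points. We take $\rho_0=\varepsilon(R_0)$ as in Proposition \ref{prop_steering}.

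\subsection{Simplices}

With only the directions $u_0,\dots,u_d$ at his disposal, Minus cannot make detours. He can still keep the token out of sets of the form $\Delta=\{y:\langle y,v_i\rangle\le a_i\text{ for all }i\}$, which we call \emph{simplices}. They are all homothetic, and since $\sum_iv_i=0$, the diameter of $\Delta$ is proportional to $\sum_ia_i$. Part (a) below is a merging argument of Aizenman--Lebowitz type \cite{AL}.

\begin{lemma}\label{lem_simplices}
\textup{(a)} Any $h$ balls of radius $\lambda\ge R$ can be covered by at most $h$ simplices that are more than $2R$ apart, each contain one of the balls, and have total diameter at most $Ch\lambda$.

\textup{(b)} Consider $h$ simplices more than $2R$ apart, of total diameter $a$, and let $u\in\{u_0,\dots,u_d\}$. Suppose that whenever the token is outside them, Minus can force a $(c,R)$-step in each direction $u_i$. If the token starts outside them, he has a \emph{sliding strategy} with the following properties. All steps end outside the simplices. All steps are in direction $u$, except possibly those that start within distance $R$ of a simplex, which we call \emph{diverted}. Finally, $\varphi$ never drops by more than $2a+8hR$ in total below its starting value.
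\end{lemma}

\begin{proof}
(a) Cover each ball by a simplex of diameter $C\lambda$. If two simplices with parameters $(a_i)$ and $(a_i')$ contain points $z$ and $z'$ with $|z-z'|\le2R$, replace them by the simplex with parameters $\max(a_i,a_i')$. We have
\[
\max(a_i,a_i')\le a_i+(a_i'-\langle z',v_i\rangle)+2R|v_i| .
\]
Summing over $i$ shows that the total diameter grows by at most $CR$. There are fewer than $h$ such mergers.

(b) If the token is at $y$, within distance $R$ of a simplex $\Delta$, Minus picks $i$ with $\langle y,v_i\rangle>a_i$ and steps in direction $u_i$. The step ends outside $\Delta$ and within distance $2R$ of it, hence outside the other simplices. Otherwise he steps in direction $u$. A step that decreases $\varphi$ has both ends in some $B(\Delta,2R)$. So $\varphi$ can only cross downwards the values in the intervals $\varphi(B(\Delta,2R))$, whose total length is at most $2a+8hR$.
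\end{proof}

\subsection{Bad points}

When discussing level $k$, we write
\[
R=R_k,\quad L=R_{k+1},\quad T_k=\lceil\exp(R^{1/10})\rceil,\quad\tau=T_kL^2,\quad N=\lceil L^{1/4}\rceil,\quad\delta=L^{-d-1}.
\]
We define by induction two subsets of $\Z^d\times\Z$. The set $E_k$ consists of the points where the marks are \emph{bad} at level $k$, and $\D_k$ consists of the points too close to a defect of lower level.

Let $\D_0=\emptyset$. Let $(x,t)\in E_0$ if one of the following happens during $(t-n,t]$: a site of $B(x,R_0)$ has a mark of no type; for some $i$, the site $x$ has no mark of type $i$; some trajectory of the token started at $(x,t)$ leaves $B(x,R_0)$.

Given $E_k$ and $\D_k$, set $\D_{k+1}=\D_k\cup\D_k'\cup\D_k''$, where
\[
\D_k'=\{(x,t):E_k\text{ meets }B(x,L^{1/3})\times[t-\tau,t]\},\qquad\D_k''=B(F_k,L^{3/4})\times\Z .
\]
Note that $\Phi_k\times\Z\subset\D_k$.

To define $E_{k+1}$, we first describe the marks that release a stuck token. Fix $x\notin F_{k+1}$ and $u\in\{u_0,\dots,u_d\}$, and let $\beta=2+1/\gamma$ and $b=40\beta/c_0^2$. Apply Lemma \ref{lem_zones} to $B(F_k\cap B(x,L),2R^2)$, which is covered by $M$ balls of radius $3R^2$ centred in $F_k$. We obtain $\ell\in[3R^2,CR^2]$ and at most $M$ centres. Say that $y$ is \emph{past} the centre $o$ if $\langle y-o,u\rangle>\beta\ell$. For an integer $m$, let
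\[
A_o(m)=\{z\in B(o,(b-1)\ell)\setminus F:\ z\text{ is past }o\text{ and }(z,m)\notin\D_k\}.
\]
Run $\U_0$-bootstrap percolation restricted to $B(o,(b-1)\ell)\setminus F$, started from $A_o(m)$. List the newly infected sites in order of infection, each with a rule that infects it, breaking ties in a fixed way. Concatenating these lists over all centres gives the \emph{release sequence at time $m$}. It has at most $CR^{2d}$ terms.

For an integer $s$, let $m_j=s-2j\tau$ for $1\le j\le M$. Let $\tilde\Pi$ be obtained from $\Pi$ by erasing the marks in the cylinders $B(x,2L)\times(m_j-\delta,m_j]$. A tilde will indicate objects computed from $\tilde\Pi$. We call $s$ a \emph{release time} for $(x,u)$ if:
\begin{enumerate}
\item[(R1)] $\tilde E_k$ does not meet $B(x,2L)\times[s-(2M+2)\tau,s]$;
\item[(R2)] for each $j$, the marks erased from the $j$-th cylinder form, in chronological order, exactly the release sequence at time $m_j$ computed from $\tilde\Pi$.
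\end{enumerate}

Call two space-time points \emph{distant} if their sites are more than $8R$ apart or their times are more than $2T_k$ apart. We let $(x,t)\in E_{k+1}$ if $x\notin F_{k+1}$ and one of the following conditions fails:
\begin{enumerate}
\item[(E1)] for each integer $s\in[t-T_{k+1},t]$, the cylinder $B(x,2L)\times[s-2\tau,s]$ does not contain $N+1$ pairwise distant points of $E_k$;
\item[(E2)] for each $i$, one of the times $t-j(2M+4)\tau$ with $0\le j<\sqrt{T_{k+1}}$ is a release time for $(x,u_i)$.
\end{enumerate}

\begin{lemma}\label{lem_probability}
Fix $F$. The event $(x,t)\in E_k$ depends only on the marks in $B(x,4R_k)\times(t-2T_k,t]$, and it has probability at most $p_k=\exp(-R_k^{1/5})$. The event $(x,t)\in\D_k$ depends only on the marks in $B(x,R_k)\times(t-T_k,t]$.
\end{lemma}

\begin{proof}
The assertions on dependence follow from the definitions by induction. For $k=0$, leaving $B(x,R_0)$ requires at least $n^3/C$ jumps, which has probability at most $e^{-n}$ by the count of trajectories. So the probability of $E_0$ is at most
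\[
CR_0^dn2^{-n}+(d+1)e^{-n/(d+2)}+e^{-n}\le\exp(-n^{4/5})=p_0 .
\]

Assume the bound for $k$. Pairwise distant points belong to $E_k$ independently, and $CL^d\tau p_k\le1/e$. Hence (E1) fails with probability at most $(T_{k+1}+1)e^{-N}\le p_{k+1}/2$.

Now fix $s$ and $u$. We have $\tilde\Pi=\Pi$ with probability at least $1-CL^d\delta$, and $E_k$ misses the cylinder in (R1) with probability at least $1-CL^d\tau p_k$. So (R1) has probability at least $1/2$. The erased marks are independent of $\tilde\Pi$. Those of one cylinder form a prescribed sequence of length $h$ with probability $e^{-\delta\nu}(\delta/|\U|)^h/h!$, where $\nu\le CL^d$ is the number of sites in $B(x,2L)$. Here $h\le CR^{2d}$ and $\log|\U|\le2R^{1/4}$. Therefore $s$ is a release time with probability at least $\exp(-R^{2d+1})$.

This event depends only on marks with times in $(s-(2M+3)\tau,s]$, so the candidates in (E2) succeed independently. Their number is at least $\exp(L^{1/10}/2)=\exp(R^{2d+2}/2)$. Hence (E2) also fails with probability at most $p_{k+1}/2$.
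\end{proof}

The next lemma says that in the discrete game, Minus can also choose his landing site to be outside $\D_k$.

\begin{lemma}\label{lem_static}
Let $y\notin F_k\cup\Phi_k$ and $(y,m)\notin E_k$. In the discrete game for $\U_0$, Minus can force from $y$ a $(c_k,R_k)$-step in any direction of $K$ that avoids $F$ and ends at a site $z$ with $(z,m)\notin\D_k$.
\end{lemma}

\begin{proof}
For $k=0$ this is Proposition \ref{prop_steering}(a). To pass from $k$ to $k+1$, repeat its proof with two changes. Let $O''$ be the spatial projection of $E_k\cap(B(y,2L)\times[m-\tau,m])$, which by (E1) is covered by $N$ balls of radius $8R$.

First, choose $\varrho$ so that its shell is at distance more than $L^{3/4}$ from $F_k$ and more than $L^{1/3}$ from $O''$. This excludes a set of radii of measure at most $C(L^{3/4}+NL^{1/3})<L/4$. Second, for each step of level $k$ that starts outside $O''$, use the induction hypothesis instead of Proposition \ref{prop_steering}. Such a step also ends outside $\Phi_k$.

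The last step starts in the shell, so its endpoint $z$ satisfies $(z,m)\notin\D_k$. The choice of $\varrho$ gives $(z,m)\notin\D_k'\cup\D_k''$.
\end{proof}

\subsection{Steps at all scales}

The following statement is deterministic. We will apply it to $\tilde\Pi$ as well as to $\Pi$.

\begin{proposition}\label{prop_steps}
Let $x\notin F_k$ and $(x,t)\notin\D_k\cup E_k$, and let $u\in\{u_0,\dots,u_d\}$. In the continuous game, Minus can force from $(x,t)$ a $(c_k,R_k)$-step in direction $u$ such that:
\begin{itemize}
\item it lasts a positive integer time, at most $T_k$, and ends outside $\D_k$;
\item the token never visits $F$, and is outside $\Phi_k$ at integer times;
\item if $k\ge1$, its length is at least $R_k/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $k=0$ and $u=u_i$. Minus plays for a time $n$. When the token is at $z$ and meets a mark with a rule $X$ of type $i$, he names $z+X$. At a mark of type $j\neq i$, he names $\{z,z+y_{ji}\}$. Every jump lies in $\Gamma(u_i,c_0)$. Since $(x,t)\notin E_0$, the token meets no other marks, jumps at least once, and stays in $B(x,R_0)$, which does not meet $F$.

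Assume the statement for $k$, and call the steps it provides \emph{short}. Let $x\notin F_{k+1}$ and $(x,t)\notin\D_{k+1}\cup E_{k+1}$. We first combine short steps into \emph{medium} steps, which are insensitive to $E_k$. With these, Minus slides along the obstacles $F_k$ until a release time, and then he uses the release marks to get past them.

\begin{claim}\label{claim_medium}
Let $y\in B(x,L)$ be at distance more than $2L^{2/3}$ from $F_k$. Let $t'\in[t-T_{k+1},t]$ be an integer with $(y,t')\notin\D_k\cup\D_k'$. In each direction $u_i$, Minus can force from $(y,t')$ a $(c_k-L^{-1/3},L^{2/3})$-step made of short steps, which lasts at most $\tau$ and ends outside $\D_k\cup\D_k'$.
\end{claim}

\begin{proof}
Let $O$ and $O'$ be the spatial projections of the points of $E_k$ in $B(x,2L)\times[t'-\tau,t']$ and in $B(x,2L)\times[t'-2\tau,t']$. By (E1), each of these two sets of points is covered by $N$ cylinders of radius $8R$ and height $4T_k$ centred at its own points. Lemma \ref{lem_simplices}(a) covers $O$ by simplices more than $2R$ apart, each meeting $O$, of total diameter at most $CNR<L^{1/3}$. As $(y,t')\notin\D_k'$, the site $y$ is outside them. Moreover, $[t'-\tau,t']$ contains an interval $J$ of length $T_kL^{3/2}$ during which $E_k$ does not meet $B(x,2L)$.

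Choose a radius in $[L^{2/3}/2,3L^{2/3}/4]$ whose shell around $y$ is at distance more than $L^{1/3}$ from $O'$. This is possible because $CNL^{1/3}<L^{2/3}/4$. Minus plays the sliding strategy with short steps until a step ends during $J$, and afterwards only makes steps in direction $u_i$. He stops at the chosen radius. This happens before $J$ is over, since $J$ allows $L^{3/2}-2$ steps. We have $\varphi\ge-CNR$ throughout, which gives the stated cone. The endpoint is outside $\D_k$ by induction, and outside $\D_k'$ by the choice of the radius.
\end{proof}

By (E2), fix a release time $s$ for $(x,u)$, with its times $m_j$ and its configuration $\tilde\Pi$. Choose $\varrho\in[L/2,3L/4]$ such that the shell $\{y:\big||y-x|-\varrho\big|\le L^{2/3}\}$ is at distance more than $L^{3/4}$ from $F_k$. In both phases below, Minus stops at radius $\varrho$. Every zone lies entirely inside or entirely outside the shell, and only the former can be visited. We compute $\varphi$ with $c=c_k-L^{-1/3}$.

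\smallskip
\emph{First phase: waiting.} By Lemma \ref{lem_simplices}(a), cover $B(F_k\cap B(x,L),2L^{2/3})$ by simplices more than $2L^{2/3}$ apart, each meeting $F_k$, of total diameter at most $CL^{2/3}$. As $(x,t)\notin\D_k''$, the site $x$ is outside them. Minus plays the sliding strategy with medium steps. However long this lasts, $\varphi\ge-CL^{2/3}$. If he stops during this phase, the endpoint is outside $\D_k\cup\D_k'$.

Otherwise the phase ends at the first time $m_0\le s$ at which the token is between two medium steps (with $m_0=t$ if $s=t$). We have $m_0>s-\tau$. The token is then at distance more than $2L^{2/3}$ from $F_k$ and outside $\D_k$. By Lemma \ref{lem_probability} it is also outside $\tilde\D_k$.

\smallskip
\emph{Second phase: release.} For each centre $o$, let $\Delta_o=\{y:\langle y-o,u_i\rangle\le\ell\text{ for all }i\}$. This simplex contains $B(o,\ell)$ and lies in $B(o,\ell/\gamma)$. Minus plays the sliding strategy for the $\Delta_o$, using short steps for the configuration $\tilde\Pi$. These are available by (R1). They start at distance more than $2R^2$ from $F_k$, so the token is outside $\Phi_{k+1}$ at integer times.

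He makes one exception. Suppose that at a time $m_j$ the token is in some $\tilde A_o(m_j)$, or on a site that carries a release mark of that time in the zone of $o$. Then he abandons the current step, and names $z+X$ at each release mark $(z,\cdot,X)$ that the token meets. The marks are in order of infection and the token travels backwards, so it reaches $\tilde A_o(m_j)$ by time $m_j-\delta$, without visiting $F$. We call this a \emph{relocation}.

Since $\tilde\Pi$ has no mark in $B(x,2L)\times(m_j-\delta,m_j]$, Minus can then start a new short step as if from time $m_j$. The new position is outside $\tilde\D_k$ and outside all the simplices. If there is no relocation at time $m_j$, the token meets no release mark, and the play is the same for $\Pi$ as for $\tilde\Pi$.

\begin{claim}\label{claim_release}
Let $o$ be a centre inside the shell. If at time $m_j$ the token is at a site $y\in B(o,6\beta\ell/c_0)$, then it is relocated to $\tilde A_o(m_j)$.
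\end{claim}

\begin{proof}
We have $y\notin\Phi_{k+1}$. Play the discrete game for $\U_0$ from $y$, applying Lemma \ref{lem_detour} to $F_k\cap B(x,L)$. Use the steps of Lemma \ref{lem_static} for $\tilde\Pi$ at time $m_j$, which are available by (R1), and stop after the first step that ends past $o$. At the end $z$ of any earlier step, Lemma \ref{lem_detour} gives
\[
(c_0/2)|z-y|\le\langle z-y,u\rangle+CR\le(\beta+6\beta/c_0+1)\ell .
\]
So the play stays in $B(o,(b-1)\ell)\setminus F$ and ends in $\tilde A_o(m_j)$, after a bounded number of moves. By induction on the number of moves, a site from which Minus can force this is infected in the bootstrap percolation that defines the release sequence. Thus $y$ lies in $\tilde A_o(m_j)$ or carries a release mark.
\end{proof}

We now show that Minus stops no later than time $m_{M+1}=m_M-\tau$. A diverted step has both ends in some $B(o,\beta\ell)$. A relocation, together with the abandoned step, begins and ends in one zone. So Lemma \ref{lem_zones} applies. Consequently, once the token has visited the zone of $o$ and is past $o$ between two steps, it is past $o$ between all later steps, and $\Delta_o$ diverts no further step.

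Suppose that Minus has not stopped by time $m_{M+1}$. Each of the $M+1$ intervals $(m_j,m_{j-1}]$ has length at least $\tau$. Each of them contains the start of a diverted step, because otherwise $L^2-2$ consecutive steps in direction $u$ would take the token out of $B(x,L)$. Let $o_j$ be the centre responsible for the last such step in the $j$-th interval.

For $j\le M$, let $y$ be the last position of the token between two steps at a time at least $m_j$. It is in $B(o_j,\beta\ell)$, or was reached from this ball by steps in direction $u$. If $y$ is not past $o_j$, this gives $|y-o_j|\le5\beta\ell/c_0$, so by Claim \ref{claim_release} the token is relocated past $o_j$ at time $m_j$. In both cases $\Delta_{o_j}$ diverts no step afterwards. So $o_1,\dots,o_{M+1}$ are distinct, which is impossible as there are at most $M$ centres.

If Minus stops during the second phase, the endpoint is outside $\tilde\D_k$, and outside $\tilde\D_k'$ by (R1). It is at distance more than $L^{3/4}$ from $F_k$, whereas $\Pi$ and $\tilde\Pi$ differ only inside the zones. By Lemma \ref{lem_probability} it is outside $\D_k\cup\D_k'$.

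\smallskip
\emph{Conclusion.} In either phase the endpoint is outside $\D_k''$ by the choice of $\varrho$, hence outside $\D_{k+1}$. There are at most $M$ relocations, so $\varphi$ drops by at most $CR^2$ in the second phase. The displacement therefore lies in $\Gamma(u,c_k-CL^{-1/3})\subset\Gamma(u,c_{k+1})$, and its length is at least $L/2$. The token stays in $B(x,L)\setminus F$. All short steps start at distance more than $2R^2$ from $F_k$, so the token is outside $\Phi_{k+1}$ at integer times. The duration is at most $t-m_{M+1}\le C\tau\sqrt{T_{k+1}}\le T_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_failure}(ii)]
Let $\rho^+\le\rho_0$ and $t\in\mathbb N$. By Proposition \ref{prop_steering}(b) and Lemma \ref{lem_probability},
\[
\PP\Big((0,t)\in\bigcup_k\D_k\Big)\le C\sum_{k\geq0}\big(R_{k+1}^{d+2}T_kp_k+R_{k+1}^{-d-6}\big)\le\frac12 .
\]
Outside this event, $0\notin F_k$ and $(0,t)\notin\D_k\cup E_k$ for every $k$. Almost surely, for large $k$ the token cannot travel a distance $R_k/2$ between times $t$ and $0$. The step given by Proposition \ref{prop_steps} then keeps it out of $F$ until time $0$, and \eqref{eq_game} gives $\sigma_t(0)=-$. The remaining assertions were proved at the end of Section \ref{sec_ising}.
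\end{proof}

\end{document}
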